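\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Link and writhe on arbitrary supports]{Link and writhe for open rods on arbitrary supports, and the exact range of the end-rotation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Heijden, Peletier and Planqu\'e expressed the end rotation of an open rod through a link that depends on the configuration only. They required an unknotted planar closure, and a deformation in which the tangent never opposes its reference direction. We replace these hypotheses by one that is necessary and sufficient. The supports are arbitrary and may move. Unless some sphere misses the supports and cuts the rod exactly once, we construct a link $Lk^o=Tw+Wr^o$ whose increment is the end rotation divided by $2\pi$ in every deformation. It is an explicit average of linking numbers in finite coverings, and involves neither a closure nor a deformation history. If such a sphere exists, no function of the configuration can give the end rotation. We also prove that the usual Euler-angle formula holds exactly when opposition can be removed from the deformation, and obtain the converse of Fuller's second theorem.
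\end{abstract}

\maketitle

\section{Introduction}

An end moment $M$ contributes $-MR$ to the potential energy of a rod, where $R$ is the end rotation. This makes sense only if $R$ is a function of the configuration, and for large deformations it need not be. A rod that tethers a bead to a wall can shed two full turns by passing round the bead. This is Dirac's belt trick.

Now replace the bead and the wall by two interlocked rings. Nothing solid joins the ends of the rod, so the rod can cross any curve by which we imagine it to be closed. Its tangent can point in every direction. Nevertheless, as we shall see, turns cannot be shed. The same is true of two unlinked rings, if the rod is suitably threaded through them. The problem is to find the quantity that records the turns.

Alexander \& Antman \cite{AA} regard the rod as part of a closed rod, whose remaining part, the closure, may not be crossed. The turns are then recorded by the link of the closed rod, which splits into twist and writhe as $Lk=Tw+Wr$ \cite{White,Fuller}. Van der Heijden, Peletier \& Planqu\'e \cite{HPP} let the closure move. They assume that the closed rod is unknotted, that the closure is planar at the start and at the finish, and that the tangent never opposes its reference direction. Under these assumptions they prove that an open link and an open writhe are well defined \cite[Theorem 2.5]{HPP}. For a straight reference rod and aligned end tangents they prove \cite[Theorem 3.8]{HPP} that $R$ is $2\pi$ times this link, and that in Euler angles
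\begin{equation}\label{eq:euler}
R=\int_0^L(\dot\phi+\dot\psi)\,ds.
\end{equation}
They ask whether the non-opposition condition can be bypassed. The polar writhe of Berger \& Prior \cite{BP} does so for rods between two parallel planes. Prior \& Neukirch \cite{PN} let the rod leave this slab, with a link that jumps when the rod passes over an end. Neukirch \& Starostin \cite{NS} show that \eqref{eq:euler} fails for plectonemes.

We go beyond these results in three respects.
\begin{enumerate}
\item We construct an open link and an open writhe in every case in which a link can measure end rotation (Theorems \ref{thm:defined} and \ref{thm:main}). The rod may be knotted, its end tangents are arbitrary, and its supports may be disconnected and may move and deform. There is no closure, no reference curve and no non-opposition condition. The one hypothesis is that no sphere misses the supports and cuts the rod once. When it fails we determine the ambiguity of $R$ exactly.
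\item We show that \eqref{eq:euler} holds if and only if the deformation can be freed of opposition without changing $R$ (Theorem \ref{thm:euler}). For closed curves this is the converse of Fuller's second theorem (Corollary \ref{cor:fuller}).
\item It is left open in \cite[Section 4]{HPP} whether non-opposition can be replaced by keeping the end tangents fixed and the closure planar at all times. We show that it cannot.
\end{enumerate}
The sphere condition is known from the theory of framed closed knots in $3$-manifolds, where Cahn, Chernov \& Sadykov \cite{CCS} derive it from a theorem of McCullough \cite{McC}. Their argument can be adapted to show that $R$ is independent of the history, but it yields no formula. The main point of (1) is the link itself. Its construction also gives a different proof of that independence.

Section \ref{sec:link} constructs the link and the writhe. Section \ref{sec:rot} relates them to end rotation, to the Gauss integral and to Euler angles. Section \ref{sec:crit} tests the hypotheses on examples, and Section \ref{sec:disc} compares the results with the literature.

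\section{Results: Link, Twist and Writhe without a closure}\label{sec:link}

Maps and manifolds are smooth unless stated otherwise. The \emph{supports} are a compact $3$-manifold with boundary $K$, not necessarily connected. On $\partial K$ we are given two distinct points $p,q$, the \emph{clamps}, and at each of them a direction tangent to $\partial K$, the \emph{mark}.

\begin{defn}
A \emph{state} is a triple $(f,r,d_1)$ such that
\begin{enumerate}
\item $f\colon K\to\R^3$ is an embedding;
\item $r\colon[0,L]\to\R^3$ is an embedding from $f(p)$ to $f(q)$, transverse to $f(\partial K)$ at these points and otherwise disjoint from $f(K)$;
\item $d_1$ is a unit normal field along $r$.
\end{enumerate}
A \emph{belt sphere} of the state is an embedded $2$-sphere in $\R^3\setminus f(K)$ that meets $r$ in exactly one point, transversally.
\end{defn}

When $f$ does not vary we identify $K$ with $f(K)$. A dot stands for $\partial/\partial s$, and we put $t=\dot r/|\dot r|$ and $d_2=t\times d_1$. Angles between normal vectors are measured positively about $t$. The twist of a unit normal field $n$ is
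\[
Tw(r,n)=\frac1{2\pi}\int_0^L\dot n\cdot(t\times n)\,ds,
\]
and $Tw$ alone means $Tw(r,d_1)$. Projected on the normal planes of the rod, the marks define unit normals $x_0$ and $x_L$ at its ends. We call $n$ \emph{marked} if $n(0)=x_0$ and $n(L)=x_L$.

The link of a closed rod is the integral, along one edge, of the magnetic field of a unit current in the centreline. If the clamps lie on different components of $K$, no steady current can flow through the rod. In a covering space, however, current may go out along one copy of the rod and come back along another. We now make this precise.

Let $S^3=\R^3\cup\{\infty\}$. The \emph{exterior} $X$ is obtained from $S^3\setminus\inte K$ by replacing each point of $r$ by its circle of normal directions. It is a compact oriented manifold with corners, diffeomorphic to the complement of a thin open tube about $r$. Its boundary is $T\cup F$. Here $T\cong[0,L]\times S^1$ consists of the normal directions, and $F$ is $\partial K$ with $p$ and $q$ opened into circles. The surface $F$ is the same for all states. The marks are points $x_0,x_L$ of $\partial F=\partial T$, and a marked field is a path in $T$ from $x_0$ to $x_L$. The \emph{meridian} $\mu$ is a positively oriented circle $\{s\}\times S^1$ in $T$.

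We fix once and for all a cell decomposition of $F$, with piecewise smooth edges, that has $x_0$ and $x_L$ among its vertices. Let $\Gamma$ be its $1$-skeleton.

Let $\widetilde X\to X$ be a finite covering, and let $\widetilde T,\widetilde F,\widetilde\Gamma$ be the preimages of $T,F,\Gamma$. Declare the edges of $\widetilde\Gamma$ orthonormal. This gives inner products on the real $1$-chains of $\widetilde\Gamma$, on the subspace $H_1(\widetilde\Gamma;\R)$ of cycles, and on its dual $H^1(\widetilde\Gamma;\R)$. Hence
\[
\mathcal H=\text{the image of }H^1(\widetilde X;\R)\text{ in }H^1(\widetilde\Gamma;\R)
\]
is a Euclidean space.

Each component $A$ of $\widetilde T$ is an annulus covering $T$ with some degree $k_A$. Let $\mu_A$ be the circle in $A$ lying over $\mu$. For a marked field $n$, let $n_A$ be the sum of the $k_A$ lifts of $n$ to $A$. A closed $1$-form $\omega$ on $\widetilde X$ has \emph{currents}
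\[
I_A(\omega)=\frac1{k_A}\oint_{\mu_A}\omega .
\]

\begin{lem}\label{lem:forms}
Let $n$ be a marked field.
\begin{enumerate}
\item There are real $1$-chains $c$ on $\widetilde\Gamma$ for which $\sum_AI_A(\omega)n_A+c$ is a cycle. The one of least norm, $c(\omega)$, is linear in the currents and independent of $n$.
\item Put $z_n(\omega)=\sum_AI_A(\omega)n_A+c(\omega)$. The quadratic forms
\[
Q_n(\omega)=\int_{z_n(\omega)}\omega,\qquad P(\omega)=\sum_Ak_AI_A(\omega)^2
\]
depend only on the image of $\omega$ in $\mathcal H$.
\item If the marked field $n'$ makes $j$ turns relative to $n$, then $Q_{n'}=Q_n+jP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The boundary of $n_A$ is the sum of the points of $A$ over $x_L$ minus the sum of those over $x_0$. So the $0$-chain $\partial\sum_AI_An_A$ does not depend on $n$. Consider the sum of its coefficients on a component $F'$ of $\widetilde F$. An annulus $A$ contributes $k_AI_A=\oint_{\mu_A}\omega$ if its end $s=L$ lies on $F'$, and $-\oint_{\mu_A}\omega$ if its end $s=0$ does. The sum is therefore $\pm\int_{\partial F'}\omega=0$. Since $\widetilde\Gamma\cap F'$ is connected, a chain $c$ exists. The solution of least norm is the one orthogonal to all cycles, and this depends linearly on the $0$-chain.

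(2) Let $\omega'$ be a closed form with image $0$ in $\mathcal H$. It is exact on $\widetilde F$, because $\widetilde\Gamma$ is the $1$-skeleton of $\widetilde F$. Each $\mu_A$ is homologous to a circle in $\partial\widetilde F$, so the currents of $\omega'$ vanish. Thus adding $\omega'$ to $\omega$ changes neither $P(\omega)$ nor $z_n(\omega)$. It remains to show that $\int_{z_n(\omega)}\omega'=0$.

After subtracting an exact form we may assume that $\omega'$ pulls back to zero on $\widetilde F$. On $A$ we then have $\omega'=dg_A$, where $g_A$ is constant on each end of $A$. Let $[g_A]$ be its value at $s=L$ minus its value at $s=0$. Stokes' theorem, first on each $A$ and then on $\widetilde X$, gives
\[
\int_{z_n(\omega)}\omega'=\sum_A[g_A]\oint_{\mu_A}\omega
=\pm\sum_A\int_A\omega'\wedge\omega
=\pm\int_{\partial\widetilde X}\omega'\wedge\omega=0 .
\]
The sign is the same for all $A$, since all orientations are lifted from $X$.

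(3) The cycle $n'-n$ is homologous to $j\mu$ in $T$. Taking full preimages, $n'_A-n_A$ is homologous to $j\mu_A$ in $A$. Hence $Q_{n'}(\omega)-Q_n(\omega)=j\sum_AI_A\oint_{\mu_A}\omega=jP(\omega)$.
\end{proof}

Up to isomorphism, $X$ has finitely many coverings with $N$ sheets, connected or not. Summing over them, and taking traces on the spaces $\mathcal H$, we put
\[
\mathcal Q_N(n)=\sum\tr Q_n,\qquad \mathcal P_N=\sum\tr P\ \ge 0 .
\]

\begin{defn}\label{def:link}
Suppose that $\mathcal P_N>0$ for some $N$, and take the least such $N$. For a marked field $n$ let $\ell(n)=\mathcal Q_N(n)/\mathcal P_N$, and let $\alpha(s)$ be a continuous angle from $n(s)$ to $d_1(s)$. The \emph{open link} and the \emph{open writhe} of the state are
\[
Lk^o=\ell(n)+\frac{\alpha(L)-\alpha(0)}{2\pi},\qquad Wr^o=\ell(n)-Tw(r,n).
\]
\end{defn}

Only the given state enters this definition, and $Wr^o$ does not involve $d_1$. The number $\ell(n)$ is rational, and can be found from a triangulation of $X$ by listing coverings and solving linear equations.

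\begin{thm}\label{thm:defined}
We have $\mathcal P_N>0$ for some $N$ if and only if the state has no belt sphere. In that case $Lk^o$ and $Wr^o$ do not depend on $n$, and
\[
Lk^o=Tw+Wr^o .
\]
\end{thm}

The proof rests on the following known result.

\begin{thm}[Wise, Przytycki--Wise, Agol]\label{thm:rfrs}
Let $Y$ be a compact, connected, orientable, irreducible $3$-manifold with non-empty boundary. Then $\pi_1Y$ has subgroups $G_0\supset G_1\supset\cdots$ of finite index, with trivial intersection, such that $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i;\Q)$ for every $i$.
\end{thm}

Indeed, a subgroup of finite index in $\pi_1Y$ embeds in a right-angled Artin group. This is proved in \cite{Wise} for hyperbolic manifolds, in \cite[Corollary 1.3]{PW1} for graph manifolds, and in \cite[Theorem 1.1]{PW2} for all others. The boundary need not consist of tori; see \cite[Sections 1--2]{PW2}. The subgroups $G_i$ then come from \cite[Theorem 2.2]{Agol}.

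\begin{proof}[Proof of Theorem \ref{thm:defined}]
A belt sphere gives a disc in $X$ bounded by a meridian. The disc lifts to every covering, so all currents vanish and $\mathcal P_N=0$.

Suppose that there is no belt sphere. We may assume $X$ connected, since components not containing $T$ can be covered trivially. The meridian is non-trivial in $\pi_1X$. Otherwise Dehn's lemma \cite[Chapter 4]{Hempel} would give an embedded disc in $X$ bounded by $\mu$. Capped with a cross-section of the tube and moved off $\infty$, this disc would be a belt sphere.

In the prime decomposition of $X$, let $Y$ be the summand whose boundary contains $T$. Then $\pi_1Y$ is a free factor of $\pi_1X$ containing $\mu$. As $Y$ is prime and has boundary, it is irreducible and $\pi_1Y$ is torsion-free \cite[Chapters 3 and 9]{Hempel}. Take the subgroups of Theorem \ref{thm:rfrs}. Some power $\mu^k\ne1$ lies in $G_0$, hence in $G_i\setminus G_{i+1}$ for some $i$. Its class in $H_1(G_i;\Q)$ is therefore non-zero.

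Let $\widetilde X$ be the finite covering given by the preimage of $G_i$ under the retraction $\pi_1X\to\pi_1Y$. There is a homomorphism $\pi_1\widetilde X\to\R$ that does not vanish on $\mu^k$. So some closed form $\omega$ has a non-zero period on a closed lift of $\mu^k$. This lift is a multiple of some $\mu_A$, whence $P(\omega)>0$. All the forms $P$ are positive semidefinite, so $\mathcal P_N>0$ when $N$ is the degree of $\widetilde X$.

Finally, adding $j$ turns to $n$ adds $j$ to $\ell(n)$, by Lemma \ref{lem:forms}(3). It also adds $j$ to $Tw(r,n)$ and subtracts $2\pi j$ from $\alpha(L)-\alpha(0)$. So $Lk^o$ and $Wr^o$ are unchanged. The last assertion follows from $2\pi\bigl(Tw(r,d_1)-Tw(r,n)\bigr)=\alpha(L)-\alpha(0)$.
\end{proof}

\begin{remark}
Let $K$ be a thickened closure. Then $F$ is an annulus, and we can take for $\Gamma$ its two boundary circles and an arc $\gamma$ from $x_L$ to $x_0$. In the trivial covering, $\mathcal H$ is spanned by the class $\omega$ of unit current. We have $c(\omega)=\gamma$ and $P(\omega)=1$, and $Q_n(\omega)$ is the linking number of $n+\gamma$ with the closed centreline. So $N=1$, and $\ell(n)$ is the link used in \cite{AA}. If $\gamma$ is untwisted along the closure, $Wr^o$ is the writhe of the closed centreline, as in \cite{HPP}.
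\end{remark}

\section{Results: End rotation, the Gauss integral and Euler angles}\label{sec:rot}

A \emph{history} is a smooth family of states with parameter $\la\in[0,1]$. It is \emph{closed} if its first and last states agree. It has \emph{non-rotating clamps} if the vectors $t(0),t(L),x_0,x_L$ do not depend on $\la$, and \emph{fixed supports} if in addition $f$ does not. We write $V=[0,L]\times[0,1]$, and $\Delta$ for the increment from $\la=0$ to $\la=1$.

\begin{defn}
Let $\alpha_0(\la)$ and $\alpha_L(\la)$ be continuous angles from $x_0$ to $d_1(0,\la)$ and from $x_L$ to $d_1(L,\la)$. The \emph{end rotation} of the history is $R=\Delta(\alpha_L-\alpha_0)$.
\end{defn}

This is the angle through which a moment acting between the supports and the rod does work. For non-rotating clamps it is the end rotation of \cite{HPP},
\begin{equation}\label{eq:R}
R=\int_0^1\bigl[\partial_\la d_1\cdot d_2\bigr]_{s=0}^{s=L}\,d\la .
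\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let a state be given.
\begin{enumerate}
\item If it has no belt sphere, then neither has any state reached from it, and every history starting from it satisfies
\[
R=2\pi\,\Delta Lk^o=2\pi\,\Delta(Tw+Wr^o).
\]
\item If it has a belt sphere, then the end rotations of the closed histories starting from it form the set $2\pi\Z$. Those of the closed histories with fixed supports form the set $4\pi\Z$. In particular, $R$ is not the increment of any function of the state.
\end{enumerate}
\end{thm}

\begin{proof}
(1) There is a smooth family of diffeomorphisms
\[
h_\la\colon S^3\setminus\inte f_0(K)\to S^3\setminus\inte f_\la(K),\qquad h_0=\mathrm{id},
\]
with $h_\la=f_\la f_0^{-1}$ on the boundary and $h_\la(r(s,0))=r(s,\la)$. To see this, extend the motion of the supports to an ambient isotopy and pull back by it. The velocity of the centreline now vanishes at the ends. By transversality it extends to a time-dependent vector field on $S^3\setminus\inte K$ that vanishes on $\partial K$, and we integrate this field.

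The maps $h_\la$ preserve the existence of a belt sphere. They induce diffeomorphisms of the exteriors that are the identity on $F$ and preserve the orientation of $\mu$. Let $n_0$ be a marked field of the first state and $n_\la$ its image, which is again marked. The diffeomorphisms match all the data defining $\mathcal P_N$ and $\mathcal Q_N$. So neither the least admissible $N$ nor $\ell(n_\la)$ depends on $\la$. Let $\alpha(s,\la)$ be a continuous angle from $n_\la(s)$ to $d_1(s,\la)$. Then
\[
2\pi\,\Delta Lk^o=\Delta\bigl(\alpha(L,\cdot)-\alpha(0,\cdot)\bigr)=R .
\]

(2) In a closed history each of $\alpha_0,\alpha_L$ changes by a multiple of $2\pi$, so $R\in2\pi\Z$. Suppose that the supports are fixed. The frame $(d_1,d_2,t)$ maps $\partial V$ to a contractible loop in $SO(3)$. The sides $\la=0$ and $\la=1$ give the same path, and the other two sides give full turns about fixed axes. A full turn generates $\pi_1SO(3)=\Z/2$, so $R\in4\pi\Z$.

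It remains to realise these values. A belt sphere bounds a ball in $\R^3$. Choose coordinates $y$, $|y|\le3$, on a slightly larger ball, so that the shell $1\le|y|\le3$ misses $K$ and meets the rod exactly along the positive $y_3$-axis. Let $\chi\colon[0,3]\to[0,1]$ equal $1$ near $[0,1]$ and $0$ near $3$. Given $j\in\Z$, let $\Theta(\varrho,\la)$ be the rotation about the $y_3$-axis through $2\pi j\la\chi(\varrho)$. Move the supports and the centreline by the isotopy
\[
y\mapsto\Theta(|y|,\la)\,y ,
\]
extended by the identity. At $\la=1$ every point of the supports and of the centreline is back in its place.

Let $n_\la$ be the image of a marked field $n_0$. Let $\alpha(s)$ and $\beta(s)$ be continuous angles from $n_0$ to $d_1$ and from $n_0$ to $n_1$. Then $\beta(L)-\beta(0)=\pm2\pi j$. Place the director at time $\la$ at the angle $\alpha-\la\beta$ from $n_\la$. The result is a closed history with $R=\mp2\pi j$.

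If $j$ is even, the loop $\Theta(\cdot,1)$ is contractible in $SO(3)$. We may then change $\Theta$ for $0<\la<1$ so that it is the identity for $\varrho$ near $[0,1]$ as well as near $3$. The same construction now keeps the supports fixed.
\end{proof}

We next compare $Wr^o$ with the Gauss integral of the open centreline,
\[
Wr=\frac1{4\pi}\int_0^L\!\!\int_0^L\frac{[\dot r(s)\times\dot r(\sigma)]\cdot[r(s)-r(\sigma)]}{|r(s)-r(\sigma)|^3}\,ds\,d\sigma ,
\]
which is the signed crossing number averaged over all projections. Fix the supports. A \emph{phantom homotopy} is a smooth family of curves $u\colon V\to\R^3$ from $p$ to $q$, with constant unit end tangents, such that $u(s,\la)\notin K$ for $0<s<L$. The curves may cross themselves. The \emph{flux} of $u$ is
\[
\Phi(u)=\iint_V\Bigl(\frac{u-p}{|u-p|^3}-\frac{u-q}{|u-q|^3}\Bigr)\cdot(\partial_\la u\times\dot u)\,ds\,d\la .
\]

\begin{thm}\label{thm:flux}
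Every history with fixed supports satisfies $R=2\pi\Delta(Tw+Wr)+\Phi(r)$. If there is no belt sphere, then
\[
\Delta Wr^o=\Delta Wr+\Phi(r)/2\pi .
\]
If no embedded sphere in $\R^3\setminus K$ separates $p$ from $q$, then $\Phi(r)=\Phi(u)$ for every phantom homotopy $u$ with the same first and last curves.
\end{thm}

\begin{proof}
For $v\colon V\to S^2$ put $S(v)=\iint_Vv\cdot(\partial_\la v\times\dot v)\,ds\,d\la$. Expanding derivatives in the frame $(d_1,d_2,t)$ gives
\[
\partial_s(\partial_\la d_1\cdot d_2)-\partial_\la(\dot d_1\cdot d_2)=t\cdot(\partial_\la t\times\dot t).
\]
By \eqref{eq:R} it follows that $R=2\pi\Delta Tw+S(t)$.

For $s<\sigma$ let $e(s,\sigma,\la)$ be the unit vector from $r(s,\la)$ to $r(\sigma,\la)$. It extends smoothly to $s=\sigma$, where it equals $t$. Put $\Omega_{ij}=e\cdot(\partial_ie\times\partial_je)$, so that $2\pi Wr=\iint_{s<\sigma}\Omega_{s\sigma}$. The area form of $S^2$ is closed, hence
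\[
\partial_\la\Omega_{s\sigma}=\partial_s\Omega_{\la\sigma}-\partial_\sigma\Omega_{\la s}.
\]
Integrating, we find $2\pi\Delta Wr=S(t)-S(a)-S(b)$, where $a=(r-p)/|r-p|$ and $b=(q-r)/|q-r|$. Since $S(a)+S(b)=\Phi(r)$, the first formula follows. Theorem \ref{thm:main} gives the second.

The maps $r$ and $u$ together define a map $\Sigma\colon S^2\to\R^3\setminus\inte K$, in which the sides $s=0$ and $s=L$ become the poles. Likewise $a$ and $b$, formed for both $r$ and $u$, become maps $S^2\to S^2$. The difference $\Phi(r)-\Phi(u)$ is $\pm4\pi$ times the sum of their degrees.

Put $p'=p-\varepsilon t(0)$ and $q'=q+\varepsilon t(L)$, with $\varepsilon$ so small that the segments $[p',p)$ and $(q,q']$ lie in $\inte K$. Then $a$ is never opposite to $\Sigma-p'$, and $b$ is never opposite to $q'-\Sigma$. So the sum of the degrees is the winding number of $\Sigma$ about $p'$ minus its winding number about $q'$. This difference defines a homomorphism on $\pi_2(\R^3\setminus\inte K,p)$ with $\pi_1$-invariant kernel. By the sphere theorem \cite[Theorem 4.3]{Hempel}, a proper $\pi_1$-invariant subgroup of $\pi_2$ of an orientable $3$-manifold omits the class of some embedded sphere. Here such a sphere would separate $p'$ from $q'$, and hence $p$ from $q$. So the homomorphism vanishes.
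\end{proof}

We turn to Euler angles. Consider a history with non-rotating clamps, and write $t_0=t(\cdot,0)$ and $t_1=t(\cdot,1)$. An \emph{opposition point} is a point of $V$ at which $t=-t_0$. Let $D$ be the matrix with columns $d_1,d_2,t$, and write
\[
D(s,0)^{-1}D(s,\la)=E_3(\psi)E_2(\theta)E_3(\phi),
\]
where $E_i$ is rotation about the $i$th axis. If the first state is straight and untwisted, these are the angles of \cite{HPP}. Lift the left-hand side to the unit quaternions, starting from $1$ at $\la=0$. The two complex components of the lift are smooth functions on $V$, namely
\[
\zeta=\cos(\theta/2)\,e^{i(\psi+\phi)/2},\qquad \eta=\sin(\theta/2)\,e^{i(\psi-\phi)/2}.
\]
The zeros of $\zeta$ are the opposition points. Elsewhere $\phi+\psi=2\arg\zeta$ is locally smooth.

Assume that $t_0\cdot t_1>-1$. Then $\zeta\neq0$ on $\partial V$. Let $m$ be its winding number along $\partial V$, traversed anticlockwise in the $(s,\la)$-plane. Fuller's integral is
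\[
Fu=\frac1{2\pi}\int_0^L\frac{t_0\times t_1}{1+t_0\cdot t_1}\cdot(\dot t_0+\dot t_1)\,ds .
\]
The same definitions apply to isotopies of closed rods, for which $V$ is a cylinder.

\begin{lem}\label{lem:identity}
At $\la=1$ we have $\int_0^L(\dot\phi+\dot\psi)\,ds=2\pi(\Delta Tw+Fu)$.
\end{lem}

\begin{proof}
We compare the integrands. Turning $d_1(\cdot,1)$ through a variable angle adds the derivative of that angle to both, so we may assume $\phi+\psi=0$. The last frame then arises from the first, $(d_1^0,d_2^0,t_0)$, by the shortest rotation taking $t_0$ to $t_1$. Thus $d_i=Hd_i^0$ for $i=1,2$, where $H=I-2vv^T$ and $v=(t_0+t_1)/|t_0+t_1|$. Since $H\dot H=2(v\dot v^T-\dot vv^T)$,
\[
\dot d_1\cdot d_2-\dot d_1^0\cdot d_2^0=(H\dot Hd_1^0)\cdot d_2^0=-2\,t_0\cdot(v\times\dot v)
=-\frac{t_0\times t_1}{1+t_0\cdot t_1}\cdot(\dot t_0+\dot t_1).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cancel}
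For open or closed rods, $r$ and $d_1$ can be changed on a compact subset of the interior of $V$ so that the result is again a history, or an isotopy, and has exactly $|m|$ opposition points. The change in $r$ can be made arbitrarily small in the uniform norm.
\end{lem}

We defer the proof to the appendix.

\begin{thm}\label{thm:euler}
A history with non-rotating clamps and $t_0\cdot t_1>-1$ satisfies
\begin{equation}\label{eq:defect}
R=\int_0^L(\dot\phi+\dot\psi)(s,1)\,ds+4\pi m=2\pi(\Delta Tw+Fu+2m).
\end{equation}
Formula \eqref{eq:euler} holds if and only if its first and last states are joined by a history with non-rotating clamps, the same end rotation and no opposition point. Moreover:
\begin{enumerate}
\item if there is no belt sphere, then $\Delta Wr^o=Fu+2m$, and $m$ depends only on the two states;
\item if there is a belt sphere, then the two states are always joined by a history with non-rotating clamps and no opposition point.
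\end{enumerate}
\end{thm}

\begin{proof}
On $\la=0$ we have $\zeta=1$. On $s=0$ and $s=L$ we have $\theta=0$, and $2\arg\zeta$ increases there by $\Delta\alpha_0$ and $\Delta\alpha_L$. Adding the four sides of $V$ gives $4\pi m=R-\int_0^L(\dot\phi+\dot\psi)\,ds$. With Lemma \ref{lem:identity} this proves \eqref{eq:defect}.

A history without opposition points has $m=0$, so it satisfies \eqref{eq:euler}. The integral in \eqref{eq:euler} depends only on the two states, so the formula also holds for every history between them with the same $R$. Conversely, if \eqref{eq:euler} holds then $m=0$, and Lemma \ref{lem:cancel} removes all opposition points without changing $R$.

Statement (1) follows from \eqref{eq:defect} and Theorem \ref{thm:main}(1). For (2), use Theorem \ref{thm:main}(2) to precede the history by a closed one with fixed supports and end rotation $-4\pi m$. By \eqref{eq:defect} the combined history has winding number $0$, and Lemma \ref{lem:cancel} applies.
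\end{proof}

\begin{cor}\label{cor:fuller}
Let $r_0,r_1$ be isotopic embeddings of the circle in $\R^3$, with $t_0\cdot t_1>-1$. Then $Wr(r_1)-Wr(r_0)=Fu$ if and only if they are joined by an isotopy in which $t_0\cdot t_\la>-1$ throughout.
\end{cor}

\begin{proof}
Equip any isotopy with a closed director field. Its link is constant, so $\Delta Tw=-\Delta Wr$. On the cylinder, $4\pi m=-\int_0^L(\dot\phi+\dot\psi)(s,1)\,ds$. Lemma \ref{lem:identity} now gives $\Delta Wr=Fu+2m$. If there is no opposition point then $m=0$. If $m=0$, Lemma \ref{lem:cancel} removes the opposition points.
\end{proof}

The `if' part is Fuller's second theorem \cite{Fuller,AKT}. The two theorems of \cite{HPP} quoted in the introduction correspond to the case $m=0$, since their planar closure contributes nothing to $Fu$.

\section{Critique of the construction}\label{sec:crit}

\textbf{Coverings are needed.}
Let $K$ be two rings forming a Hopf link. Their complement is $S^1\times S^1\times[0,1]$; let the rod be one of the intervals of this product. Then $X$ is the product of an interval with a one-holed torus, whose boundary is $\mu$. Thus $\mathcal P_1=0$. A connected double covering of the one-holed torus has two boundary circles, neither of them null-homologous. Hence $\mathcal P_2>0$, and the link is computed with two sheets. Each copy of the rod serves as a closure for the other.

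\medskip
\textbf{A sphere may separate the clamps.}
Let $K$ be two unknotted, unlinked rings, with one clamp on each. The fundamental group of the complement is free on meridians $a,b$ of the rings, where $b$ is joined to the base point $p$ by a direct arc from $p$ to $q$. Take a rod homotopic to the loop $ba$ followed by this arc.

A belt sphere would have one unknotted ring on each side. By van Kampen's theorem, $a$ and $(ba)b(ba)^{-1}$ would then generate the group. But an alternating product of words $a^i$ and $bab^ja^{-1}b^{-1}$, with non-zero exponents, is reduced as it stands, so it never equals $b$. Hence there is no belt sphere, and Theorem \ref{thm:main}(1) applies although a sphere separates the clamps. A rod along the direct arc does have a belt sphere. The existence of a link therefore depends on the rod as well as on its supports.

\medskip
\textbf{Planarity of the closure is no substitute for non-opposition.}
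Let a reference rod $r_0$ and its closure $\gamma$ lie in a horizontal plane $\Pi$. Let $r$ agree with $r_0$ on short end pieces $J_0,J_L$. In between, let its height rise strictly to a maximum, fall strictly to a minimum below $\Pi$, and rise strictly back to $\Pi$. Let it cross $\Pi$ transversally at a point $x\notin J_L\cup\gamma\cup J_0$. For any closure of $r$ in $\Pi$, a small perturbation of the closed curve has a single local maximum of height. So the closed curve is unknotted.

Take an isotopy $g_\la$ of $\Pi$, fixed near $J_0\cup J_L$, which carries $x$ round $J_L$ a total of $j$ times, crossing $\gamma$ transversally once in each turn. Put $\gamma_\la=g_\la^{-1}(\gamma)$. The closed curve $r\cup\gamma_\la$ passes through itself $|j|$ times, always with the same sign, and each passage changes its writhe by $2$. Between passages the writhe is constant, because the moving tangents stay on a great circle and sweep no area. Therefore
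\[
Wr(r\cup\gamma_1)=Wr(r\cup\gamma)\pm2j .
\]

Each of these curves can be reached from $r_0\cup\gamma$. First apply $g_\la^{-1}$. Then keep $J_L\cup\gamma_1\cup J_0$ fixed and deform the rest into $r$, which is possible because two unknots sharing an arc are isotopic relative to that arc. The ends and the end tangents never move, and the closure always lies in $\Pi$. Yet the single rod $r$ receives every value in a coset of $2\Z$ as its writhe. This settles the question of \cite[Section 4]{HPP}. It also shows that the dependence of $Wr^o$ on the position of the supports cannot be avoided. If the supports are fixed, or are rigid bodies translating with the ends, then $Lk^o$ is a function of the rod alone.

\medskip
\textbf{The graph and the regularity.}
By Theorem \ref{thm:main}, another choice of $\Gamma$ changes $Lk^o$ by a quantity that is constant along histories. This only shifts the zero of the energy.

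Smoothness of the rod is not essential to Theorem \ref{thm:main}(1). With $f$ fixed, $C^1$-close smooth centrelines with uniformly close marked fields are joined by interpolation, and so have the same $\ell$. Thus $Lk^o$ extends by continuity to $C^1$ centrelines with continuous directors. The equality $R=2\pi\Delta Lk^o$ persists for histories that are continuous in this topology.

\medskip
\textbf{What is not claimed.}
Theorem \ref{thm:main}(1) applies in particular to inextensible rods and to rods of positive thickness. The histories constructed in Theorem \ref{thm:main}(2) and Lemma \ref{lem:cancel}, however, stretch and bend the rod freely. A short or thick rod may be unable to use a belt sphere that is present. Also, we give no bound on the number $N$ of sheets. When no sphere separates the clamps, Theorem \ref{thm:flux} avoids coverings, at the price of choosing a phantom homotopy.

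\section{Discussion}\label{sec:disc}

Earlier treatments of open rods obtain a conserved link by forbidding an event: the crossing of a closure or of rays to infinity \cite{AA,RM,PN}, departure from a slab \cite{BP}, or opposition of the tangent \cite{HPP,SSG}. Here the only events forbidden are passages of the rod and its actual supports through themselves or each other. A bead is surrounded by a belt sphere, so for a rod ending on a bead some further restriction remains unavoidable.

For a closed knot in an orientable $3$-manifold, an isotopy can change the framing exactly when the knot meets a sphere once \cite{CCS}; see \cite{BIMPW} for links. The rotation in a shell and the parity argument in Theorem \ref{thm:main}(2) are the standard ones from that subject. Chernov \cite{Chernov} constructs affine self-linking numbers in manifolds without non-separating spheres, by counting crossing changes along a homotopy. The last part of Theorem \ref{thm:flux} is an analytic counterpart of his result for rods. Definition \ref{def:link} needs neither such a restriction nor a homotopy. Linking numbers in coverings go back to Reidemeister \cite{Reid}. The points specific to our construction are the return of the current through $\widetilde\Gamma$, the normalisation by traces, and the use of Theorem \ref{thm:rfrs} to show that the denominator is positive.

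The application of Stokes' theorem to chords in Theorem \ref{thm:flux} follows Pohl \cite{Pohl} and White \cite{White}. End corrections to the Gauss integral of an open curve were studied by Starostin \cite{Star}. That each opposition point shifts Fuller's formula by $\pm2$, as in \eqref{eq:defect}, is also known \cite{AKT,SSG,NS}. What Theorem \ref{thm:euler} adds is that points of opposite sign can actually be cancelled, without self-crossings. The corrugation used for this is a standard device of convex integration, going back to Thurston and Gromov. Lemma \ref{lem:cancel} is close in spirit to Gromov's theorem on directed embeddings \cite{EM}.

\appendix
\section{Proof of Lemma \ref{lem:cancel}}

Put $w(s)=-t_0(s)$, and identify the normal planes with $\C$ by means of $d_1,d_2$. The normal component of $w$ is
\[
w^\perp=w\cdot d_1+i\,w\cdot d_2=\sin\theta\,e^{-i\phi}=2\bar\zeta\eta .
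\]
We have $\eta\ne0$ at an opposition point. So at an isolated opposition point the index of $w^\perp$ is minus that of $\zeta$. It does not depend on the choice of $d_1$.

We shall add finitely many terms to $r$. Each is supported in a compact subset of the interior of $V$, and can be made uniformly small without enlarging that subset. So the rod continues to avoid the supports. Each term also leaves the curves immersed when it is multiplied by a factor in $[0,1]$. Parallel transport with respect to this factor then provides the new director. Nothing changes near $\partial V$, so $m$ is preserved.

Choose a closed rectangle, or cylinder, $V'\subset\inte V$ containing all opposition points in its interior. By transversality, a $C^\infty$-small perturbation makes the solutions of $t=\pm w$ in $V'$ non-degenerate, hence finite in number, and creates no opposition point outside $V'$. We may also arrange that the opposition points have distinct values of $\la$. Their indices are $\pm1$, with sum $-m$. It suffices to remove two points $(s_1,\la_1)$ and $(s_2,\la_2)$ of opposite index, with $\la_1<\la_2$, without disturbing the others or creating new ones. The procedure can then be repeated.

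\medskip
\emph{Step 1: joining the two points inside the set $\{t\cdot w>0\}$.}
Join them in $V'$ by a graph $s=\sigma(\la)$ on which $\dot r\times w\ne0$ for $\la_1<\la<\la_2$. Near the ends of the graph $\dot r\cdot w>0$. So there is a function $\chi\ge0$, compactly supported in $(\la_1,\la_2)$, such that $\dot r\cdot w+\chi>0$ on the whole graph. Let $\beta\colon\R\to\R$ have compact support and $\beta'(0)=1$. Put
\[
\hat r(s,\la)=r(s,\la)+\delta\,\chi(\la)\,\beta\Bigl(\frac{s-\sigma(\la)}{\delta}\Bigr)\,w(\sigma(\la)).
\]
Then $\dot{\hat r}\cdot w>0$ on the graph. On the support of the added term, $\dot{\hat r}\times w=\dot r\times w+O(\delta)$, which is non-zero for small $\delta$. So the curves remain immersed and the opposition points are unchanged.

The curves also remain embedded. There is an $\varepsilon>0$ such that, for all $\la\in\operatorname{supp}\chi$, the projection of $r(\cdot,\la)$ along $w(\sigma(\la))$ is injective on $|s-\sigma(\la)|\le\varepsilon$. The added term does not change this projection. The rest of the curve is at a distance from $r(\sigma(\la),\la)$ that is bounded below, whereas the altered part stays within $O(\delta)$ of that point. Fix a small $\delta$, and write $r$ for $\hat r$.

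\medskip
\emph{Step 2: cancellation.}
Let $U\subset\inte V$ be a closed disc neighbourhood of the graph, on which $t\cdot w>0$ and which contains no other opposition point. On $U$ put
\[
\xi=|\dot r|\,w^\perp/(w\cdot t).
\]
For a normal vector $y$, the vector $\dot r+y$ is a real multiple of $w$ exactly when $y=\xi$. The function $\xi\colon U\to\C$ has just two zeros, of opposite index, so its winding number on $\partial U$ is zero. Hence there is a smooth $\nu\colon U\to S^1$ that equals $-\xi/|\xi|$ on a collar $C$ of $\partial U$ free of zeros.

Consider the figure of eight
\[
\kappa(\tau)=\tfrac12\sin2\tau-i\cos\tau,\qquad \kappa'(\tau)=\cos2\tau+i\sin\tau .
\]
Whenever $\kappa'$ is real it equals $1$, so $\kappa'$ avoids $(-\infty,0]$. Choose a smooth $\rho\ge0$, compactly supported in $\inte U$, such that $\rho\min|\kappa'|>|\xi|$ on $U\setminus C$. Then
\begin{equation}\label{eq:avoid}
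\rho\nu\kappa'(\tau)\ne\xi\quad\text{on }U,\text{ for all }\tau .
\end{equation}
Off $C$ this holds by comparing moduli. On $C$, equality would give $\rho\kappa'(\tau)=-|\xi|<0$, which is impossible.

Regard complex numbers as normal vectors again, and put
\[
\hat r=r+\delta\,\rho\nu\,\kappa(s/\delta),\qquad\text{so that}\qquad
\dot{\hat r}=\dot r+\rho\nu\,\kappa'(s/\delta)+O(\delta).
\]
For closed rods, $s$ is here a real coordinate on the disc $U$. By \eqref{eq:avoid} and compactness, $\dot{\hat r}\times w\ne0$ on $U$ for small $\delta$. Also $\dot{\hat r}\cdot t=|\dot r|+O(\delta)>0$, and this remains so when the added term is scaled down. Finally, each $\hat r(\cdot,\la)$ is a small section of the normal bundle of $r(\cdot,\la)$, so it is embedded, by the tubular neighbourhood theorem. Thus $U$ contains no opposition point, and nothing has changed outside $U$. \qed

\begin{thebibliography}{99}

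\bibitem{Agol} I.~Agol, Criteria for virtual fibering, \emph{J. Topol.} 1 (2008), 269--284.

\bibitem{AKT} J.~Aldinger, I.~Klapper and M.~Tabor, Formulae for the calculation and estimation of writhe, \emph{J. Knot Theory Ramifications} 4 (1995), 343--372.

\bibitem{AA} J.~C.~Alexander and S.~S.~Antman, The ambiguous twist of Love, \emph{Quart. Appl. Math.} 40 (1982), 83--92.

\bibitem{BIMPW} R.~P.~Bakshi, D.~Ibarra, G.~Montoya-Vega, J.~H.~Przytycki and D.~Weeks, On framings of links in 3-manifolds, arXiv:2001.07782.

\bibitem{BP} M.~A.~Berger and C.~Prior, The writhe of open and closed curves, \emph{J. Phys. A} 39 (2006), 8321--8348.

\bibitem{CCS} P.~Cahn, V.~Chernov and R.~Sadykov, The number of framings of a knot in a 3-manifold, arXiv:1404.5851.

\bibitem{Chernov} V.~Chernov, Framed knots in 3-manifolds and affine self-linking numbers, \emph{J. Knot Theory Ramifications} 14 (2005), 791--818.

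\bibitem{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-Principle}, American Mathematical Society, 2002.

\bibitem{Fuller} F.~B.~Fuller, Decomposition of the linking number of a closed ribbon: a problem from molecular biology, \emph{Proc. Natl. Acad. Sci. USA} 75 (1978), 3557--3561.

\bibitem{HPP} G.~H.~M.~van der Heijden, M.~A.~Peletier and R.~Planqu\'e, A consistent treatment of link and writhe for open rods, and their relation to end rotation, arXiv:math-ph/0310057. See also their paper On end rotation for open rods undergoing large deformations, \emph{Quart. Appl. Math.} 65 (2007), 385--402. Numbers refer to the arXiv paper.

\bibitem{Hempel} J.~Hempel, \emph{3-Manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{McC} D.~McCullough, Homeomorphisms which are Dehn twists on the boundary, \emph{Algebr. Geom. Topol.} 6 (2006), 1331--1340.

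\bibitem{NS} S.~Neukirch and E.~L.~Starostin, Writhe formulas and antipodal points in plectonemic DNA configurations, \emph{Phys. Rev. E} 78 (2008), 041912.

\bibitem{Pohl} W.~F.~Pohl, The self-linking number of a closed space curve, \emph{J. Math. Mech.} 17 (1968), 975--985.

\bibitem{PN} C.~B.~Prior and S.~Neukirch, The extended polar writhe: a tool for open curves mechanics, \emph{J. Phys. A} 49 (2016), 215201.

\bibitem{PW1} P.~Przytycki and D.~T.~Wise, Graph manifolds with boundary are virtually special, \emph{J. Topol.} 7 (2014), 419--435.

\bibitem{PW2} P.~Przytycki and D.~T.~Wise, Mixed 3-manifolds are virtually special, \emph{J. Amer. Math. Soc.} 31 (2018), 319--347.

\bibitem{Reid} K.~Reidemeister, Knoten und Verkettungen, \emph{Math. Z.} 29 (1929), 713--729.

\bibitem{RM} V.~Rossetto and A.~C.~Maggs, Writhing geometry of open DNA, arXiv:physics/0301028.

\bibitem{SSG} J.~Samuel, S.~Sinha and A.~Ghosh, DNA elasticity: topology of self-avoidance, arXiv:cond-mat/0504189.

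\bibitem{Star} E.~L.~Starostin, On the writhe of non-closed curves, arXiv:physics/0212095.

\bibitem{White} J.~H.~White, Self-linking and the Gauss integral in higher dimensions, \emph{Amer. J. Math.} 91 (1969), 693--728.

\bibitem{Wise} D.~T.~Wise, \emph{The Structure of Groups with a Quasiconvex Hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
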